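\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\src}{\bm{s}}
\newcommand{\ran}{\bm{r}}
\newcommand{\one}{\bm{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\KP}{KP}
\DeclareMathOperator{\MCE}{MCE}
\DeclareMathOperator{\Ind}{Ind}

\title{The ideals of Kumjian--Pask algebras over arbitrary rings}
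\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all ideals in the Kumjian--Pask algebra of a finitely aligned $k$-graph over an arbitrary unital ring $R$, by labelling the graph with ideals of $R[t_1^{\pm1},\dots,t_k^{\pm1}]$. The case where $k=1$ and $R$ is commutative is the classification problem solved by Rigby and van den Hove. We also remove a condition from their ideal correspondence for Steinberg algebras, and determine the prime ideals of Kumjian--Pask and Leavitt path algebras. Finally, we show that Exel's Effros--Hahn conjecture fails over every field.
\end{abstract}

\maketitle

\section{Introduction}

Much of the appeal of graph algebras is that questions about a noncommutative ring can be answered by looking at a picture. The ideal lattice is a good example. Rigby and van den Hove \cite[Theorem 6.23]{RvdH} described it for the Leavitt path algebra of any graph over any commutative unital ring $R$. Their invariant assigns ideals of $R$ to admissible pairs and ideals of $R[x,x^{-1}]$ to certain cycles. They suggested that their groupoid approach might extend to larger classes, among them the Kumjian--Pask algebras of higher-rank graphs \cite{APCHR,CP}.

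Less is known about these algebras. For row-finite $k$-graphs without sources, the basic graded ideals were found in \cite{APCHR}. All ideals were found in \cite{CEHS} under the further assumption of strong aperiodicity, which forces every ideal to be graded. Recently Nguyen \cite{Ng} determined the prime ideals for finite strongly aperiodic $k$-graphs and their split pullbacks. Periodicity is better understood for $\mathrm{C}^*$-algebras: the primitive ideals of row-finite $k$-graphs without sources were listed in \cite{CKSS}, and the topology on them was described in \cite{BCS,CN}, with a self-similar version in \cite{CN26}. That work has no direct bearing on coefficient rings or on ideals that are not semiprime. We know of no earlier classification of all ideals that covers general periodic $k$-graphs with $k\geq2$, even for finite graphs over a field.

Two things go wrong in higher rank. Firstly, periodicity is no longer carried by isolated cycles, so there is no evident list of places at which to attach polynomials. Secondly, a path that leaves a periodic part of the graph may keep some of its periods and lose others. In rank one, an exit from a cycle forces each coefficient of a polynomial into the ideal further along. In higher rank it forces only certain partial sums of terms, and different exits force different sums.

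We deal with the first difficulty by using ideals of the single ring $P=R[t_1^{\pm1},\dots,t_k^{\pm1}]$ as labels everywhere, and with the second by a splitting condition on finite paths. The result, Theorem~\ref{main}, classifies the ideals for every finitely aligned $k$-graph and every unital ring, commutative or not. It applies to the Toeplitz algebra as well. For a finite $k$-graph without sources it takes a particularly small form (Theorem~\ref{finite}). An ideal is then a family of ideals $F(v)\trianglelefteq P$, indexed by the vertices, such that
\[
F(v)=\bigcap_{e\in v\Lambda^{e_i}}F(s(e))\qquad\text{and}\qquad F(v)\subseteq F(w)^S\quad\text{for all }S\in\MM(v,w).
\]
Here $\MM(v,w)$ is a finite set of subgroups of $\ZZ^k$ that depends only on the graph, and $F(w)^S$ is the ideal generated by $F(w)\cap R[S]$.

Several ideas come from earlier work. The passage from an ideal to its isotropy fibres is taken from \cite{RvdH}. That these fibres determine the ideal goes back to \cite{DE,Dem,StEH}. Saturated ideal-valued functions appear in \cite{CEHS,RvdH}. Our use of $P$ is an algebraic counterpart of the use of the torus $\mathbb{T}^k$ in \cite{BCS}, and limits of isotropy subgroups are central to \cite{CN}.

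Section~\ref{s:prelim} fixes notation. In Section~\ref{s:dis} we show that condition (D3) of \cite[Theorem 3.2]{RvdH} is redundant, which answers a question raised there, and we drop the Hausdorff hypothesis. Section~\ref{s:mult} treats groupoids graded by $\ZZ^k$ and finds their prime ideals. Section~\ref{s:KP} introduces Kumjian--Pask algebras, and Section~\ref{s:ideals} contains the classification. It ends with the prime ideals of Leavitt path algebras, for which \cite{RvdH} obtained only necessary conditions, and with counterexamples to Exel's conjecture on primitive ideals.

\section{Preliminaries on groupoids and Steinberg algebras}\label{s:prelim}

Throughout, $R$ is a nonzero ring with identity, not assumed commutative. Ideals are two-sided, and $\LL(A)$ is the lattice of ideals of a ring $A$.

Let $G$ be an ample groupoid with source and range maps $\src,\ran$. The unit space $G^{(0)}$ is Hausdorff, but $G$ need not be. \emph{Bisections}, and neighbourhoods $U,V$ of units, are always taken compact and open. The Steinberg algebra $A_R(G)$ is the $R$-span of the characteristic functions $\one_B$ of bisections, under convolution \cite{St}. We have $\one_B\one_C=\one_{BC}$, and the functions $\one_U$ are local units.

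Write $G_u^v=\src^{-1}(u)\cap\ran^{-1}(v)$. For $f\in A_R(G)$, we regard the restriction of $f$ to $G_u^v$ as a finite formal sum $f|_u^v=\sum_{\gamma\in G_u^v}f(\gamma)\gamma$, and put $f_u=f|_u^u\in RG_u^u$. For fixed $u$, only finitely many $f|_u^v$ are nonzero. Convolution becomes matrix multiplication:
\begin{equation}\label{matrix}
(fg)|_u^w=\sum_v f|_v^w\,g|_u^v .
\end{equation}
The following extends \cite[Lemma 2.6]{RvdH}.

\begin{lemma}\label{local}
If $f|_u^v=g|_u^v$, then $\one_Vf\one_U=\one_Vg\one_U$ for some neighbourhoods $U$ of $u$ and $V$ of $v$.
\end{lemma}

\begin{proof}
Write $f-g=\sum_i a_i\one_{B_i}$. If $B_i$ misses $G_u^v$, then $(\ran,\src)(B_i)$ is a compact subset of $G^{(0)}\times G^{(0)}$ that misses $(v,u)$. Hence $VB_iU=\varnothing$ for small $U$ and $V$. If $B_i$ and $B_j$ contain the same $\gamma\in G_u^v$, then $B_iU=B_jU$ whenever $U\subseteq\src(B_i\cap B_j)$. The coefficients of the $B_i$ containing $\gamma$ add up to $(f-g)(\gamma)=0$. So all terms vanish or cancel.
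\end{proof}

\section{Disassembly of ideals}\label{s:dis}

Consider families $Y=(Y_u)_{u\in G^{(0)}}$ with the following properties:
\begin{enumerate}
\item[(D1)] $Y_u$ is an ideal of $RG_u^u$;
\item[(D2)] $\gamma Y_u\gamma^{-1}=Y_v$ for all $\gamma\in G_u^v$.
\end{enumerate}
Call $Y$ \emph{open} if $\{u\mid f_u\in Y_u\}$ is open for every $f\in A_R(G)$. In the setting of \cite{RvdH}, this says that $\bigcup_uY_u$ is open in the space $X(G)$ defined there, since the sections $u\mapsto f_u$ are continuous and their images of open sets form a basis.

Put $Y_u^v=\gamma Y_u=Y_v\gamma$ for any $\gamma\in G_u^v$, and $Y_u^v=0$ if $G_u^v$ is empty. By \eqref{matrix},
\[
\II(Y)=\{f\in A_R(G)\mid f|_u^v\in Y_u^v\text{ for all }u,v\}
\]
is an ideal. For an ideal $I$, let $I_u=\{f_u\mid f\in I\}$.

\begin{theorem}\label{dis}
For every ample groupoid $G$, the map $I\mapsto(I_u)_u$ is an order isomorphism from $\LL(A_R(G))$ onto the set of open families satisfying {\rm(D1)} and {\rm(D2)}. Its inverse is $\II$.
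\end{theorem}

For Hausdorff $G$ and commutative $R$, \cite[Theorem 3.2]{RvdH} identifies the image as the set of open families satisfying (D1), (D2) and a third condition (D3). The authors leave open whether (D3) follows from the others. Theorem~\ref{dis} shows that it does. Both maps clearly preserve order, so the theorem follows from the next two lemmas.

\begin{lemma}
If $I$ is an ideal, then $Y=(I_u)_u$ is open and satisfies {\rm(D1)} and {\rm(D2)}, and $\II(Y)=I$.
\end{lemma}

\begin{proof}
Multiplying by scalars and by functions $\one_B$ in \eqref{matrix} gives (D1), (D2) and
\[
Y_u^v=\{g|_u^v: g\in I\}.
\]
In particular $I\subseteq\II(Y)$. If $f_u\in I_u$, then Lemma~\ref{local} gives a neighbourhood $U$ of $u$ with $\one_Uf\one_U\in I$. Thus $f_w\in I_w$ for $w\in U$, and $Y$ is open.

Let $f\in\II(Y)$, and choose a compact open $K\subseteq G^{(0)}$ with $f=\one_Kf\one_K$. By Lemma~\ref{local}, each point of $K\times K$ has a neighbourhood $V\times U$ with $\one_Vf\one_U\in I$. By compactness, $K$ has a finite partition into compact open sets $K_i$ such that each $K_i\times K_j$ lies in one of these neighbourhoods. Then $f=\sum_{i,j}\one_{K_i}f\one_{K_j}\in I$.
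\end{proof}

\begin{lemma}\label{column}
Let $Y$ be an open family satisfying {\rm(D1)} and {\rm(D2)}, and let $u$ be a unit. If $f|_u^v\in Y_u^v$ for all $v$, then $f\one_U\in\II(Y)$ for some neighbourhood $U$ of $u$. Consequently, $\II(Y)_u=Y_u$.
\end{lemma}

\begin{proof}
Write $f=\sum_ia_i\one_{B_i}$. After cutting $f$ down to a neighbourhood of $u$, we may assume that each $B_i$ contains an arrow $\gamma_i$ with source $u$. Then
\[
(\one_{B_i^{-1}}f)_u=\gamma_i^{-1}f|_u^{\ran(\gamma_i)}\in Y_u .
\]
There are finitely many indices, so openness gives a neighbourhood $U$ of $u$ such that $(\one_{B_i^{-1}}f)_w\in Y_w$ for all $w\in U$ and all $i$. Suppose that $w\in U$ and $f|_w^v\neq0$. Some $B_i$ contains an arrow $\gamma\in G_w^v$, and so $f|_w^v=\gamma(\one_{B_i^{-1}}f)_w\in Y_w^v$. Hence $f\one_U\in\II(Y)$.

Given $\alpha\in Y_u$, apply this to $f=\sum_\gamma\alpha(\gamma)\one_{B_\gamma}$, where $B_\gamma$ is a bisection containing $\gamma$. We obtain $\alpha\in\II(Y)_u$. The reverse inclusion is immediate.
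\end{proof}

\section{The lattice and multiplicative structure in the graded case}\label{s:mult}

In this section, $G$ carries a continuous homomorphism $\delta:G\to\ZZ^k$ that is injective on each isotropy group. Put $\Per(u)=\delta(G_u^u)$ and
\[
P=R[\ZZ^k]=R[t_1^{\pm1},\dots,t_k^{\pm1}],
\]
and identify $RG_u^u$ with $R[\Per(u)]\subseteq P$.

For $p=\sum_np_nt^n\in P$ and $C\subseteq\ZZ^k$, write $p|_C=\sum_{n\in C}p_nt^n$. If $S$ is a subgroup of $\ZZ^k$, the \emph{$S$-components} of $p$ are the elements $p|_C$ with $C$ a coset of $S$. For $K\in\LL(P)$, put
\[
K^S=(K\cap R[S])P=\{p\in P\mid\text{all $S$-components of $p$ lie in }K\}.
\]
We say $K$ is \emph{$S$-homogeneous} if $K=K^S$. The map $\mathfrak a\mapsto\mathfrak aP$ is a bijection from $\LL(R[S])$ to the $S$-homogeneous ideals, and it preserves sums, intersections and products.

Define the \emph{entries} of $f\in A_R(G)$ by
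\[
f[v,u]=\sum_{\gamma\in G_u^v}f(\gamma)t^{\delta(\gamma)}\in P .
\]
They multiply as in \eqref{matrix}. The entries with a fixed $u$ form \emph{column $u$}. Since $f$ is a finite combination of bisections on which $\delta$ is constant, it has only finitely many distinct entries, and its column sum $\sum_vf[v,u]$ is locally constant in $u$.

A function $J:G^{(0)}\to\LL(P)$ is \emph{invariant} if it is constant on orbits, and \emph{continuous} if $\{u\mid p\in J(u)\}$ is open for all $p\in P$. Every invariant $J$ defines an ideal
\[
\II(J)=\{f\in A_R(G)\mid f[v,u]\in J(u)\text{ for all }u,v\}.
\]
In the other direction, an ideal $I$ defines a function $J_I(u)=I_uP$. Note that $J_{\II(J)}(u)\subseteq J(u)$ for all $u$.

\begin{proposition}\label{J}
Let $I$ and $I'$ be ideals of $A_R(G)$.
\begin{enumerate}[\rm(1)]
\item $J_I$ is invariant, and $J_I(u)$ is $\Per(u)$-homogeneous.
\item $I=\II(J_I)$. Hence $I\subseteq I'$ if and only if $J_I(u)\subseteq J_{I'}(u)$ for all $u$.
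\item If all entries in column $u$ of $f$ lie in $J_I(u)$, then $f\one_U\in I$ for some neighbourhood $U$ of $u$.
\item $J_I$ is continuous.
\item Pointwise, $J_{I+I'}=J_I+J_{I'}$, $J_{I\cap I'}=J_I\cap J_{I'}$ and $J_{II'}=J_IJ_{I'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because conjugation preserves $\delta$. If $f|_u^v=\gamma\alpha$ with $\gamma\in G_u^v$ and $\alpha\in RG_u^u$, then $f[v,u]=t^{\delta(\gamma)}\alpha$. This lies in $I_uP$ exactly when $\alpha\in I_u$. So (2) and (3) restate Theorem~\ref{dis} and Lemma~\ref{column}.

For (4), let $f\in I$. Replacing $f$ by $\one_Vf$ for a small neighbourhood $V$ of $u$, we may assume that $f[u,u]$ is the sum of column $u$. It is then the sum of column $w$ for all $w$ near $u$, so it lies in $J_I(w)$ by (2). Such elements generate $J_I(u)$.

Part (5) is the analogue of \cite[Proposition 4.1]{RvdH}. The claim about sums is clear, and Lemma~\ref{local} gives $(I\cap I')_u=I_u\cap I'_u$. Matrix multiplication, with (1) and (2), gives $J_{II'}\subseteq J_IJ_{I'}$. Conversely, $f_ug_u=(f\one_Vg)_u$ for a small enough neighbourhood $V$ of $u$.
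\end{proof}

\subsection{Prime ideals}

A \emph{tail} is a nonempty closed invariant set $T\subseteq G^{(0)}$ in which any two nonempty, relatively open, invariant subsets meet.

For $n\in\ZZ^k$, say that a bisection $B\subseteq\delta^{-1}(n)$ \emph{witnesses} $n$ if $\ran(\gamma)=\src(\gamma)$ for all $\gamma\in B$ with source in $T$. Let $O_n$ be the union of the sets $T\cap\src(B)$ over all such $B$. It is open in $T$. It is also invariant, since witnesses can be conjugated by bisections on which $\delta$ is constant. We have $O_0=T$ and $O_m\cap O_n\subseteq O_{m-n}$. Therefore
\[
\Per(T)=\{n\in\ZZ^k\mid O_n\neq\varnothing\}
\]
is a subgroup. For $K\in\LL(P)$, let $\II(T,K)$ be the ideal of those $f$ whose entries $f[v,u]$ lie in $K$ whenever $u\in T$.

\begin{theorem}\label{primes}
The map $(T,\mathfrak p)\mapsto\II(T,\mathfrak pP)$ is a bijection from the set of pairs consisting of a tail $T$ and a prime ideal $\mathfrak p$ of $R[\Per(T)]$ to the set of prime ideals of $A_R(G)$.
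\end{theorem}

For the proof, put $K_T(I)=\bigcup_{u\in T}J_I(u)$. By continuity and the definition of a tail, any finite subset of $K_T(I)$ lies in a single $J_I(u)$ with $u\in T$. So $K_T(I)$ is an ideal, and Proposition~\ref{J} gives
\begin{equation}\label{adj}
K_T(II')=K_T(I)K_T(I'),\qquad I\subseteq\II(T,K)\iff K_T(I)\subseteq K .
\end{equation}

\begin{lemma}\label{KT}
Each $K_T(I)$ is $\Per(T)$-homogeneous. If $K$ is $\Per(T)$-homogeneous, then $K_T(\II(T,K))=K$.
\end{lemma}

\begin{proof}
Let $u\in T$ and $\alpha=\sum_n\alpha_nt^n\in I_u$. By Proposition~\ref{J}(3), $I$ contains an element $f=\sum_n\alpha_n\one_{B_n}$, where the bisections $B_n\subseteq\delta^{-1}(n)$ have a common source $U\ni u$. Suppose that $m-n\notin\Per(T)$. The points of $U\cap T$ that $B_m$ and $B_n$ move to the same point form a closed subset of $U\cap T$. This subset has empty interior, since otherwise a restriction of $B_n^{-1}B_m$ would witness $m-n$ and have source meeting $T$. Choose $w\in U\cap T$ outside these finitely many nowhere dense sets. The entries in column $w$ of $f$ lie in $J_I(w)$ and add up to $\alpha$, and each is supported in one coset of $\Per(T)$. So the $\Per(T)$-components of $\alpha$ lie in $K_T(I)$. This proves the first claim.

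For the second, let $\alpha\in K\cap R[\Per(T)]$ and choose $u\in\bigcap_{n\in\supp\alpha}O_n$. Take witnesses $B_n$ with a common source containing $u$. Then $f=\sum_n\alpha_n\one_{B_n}$ lies in $\II(T,K)$ and $f[u,u]=\alpha$. Thus $K\subseteq K_T(\II(T,K))$, and \eqref{adj} gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
Let $I=\II(T,\mathfrak pP)$. Then $T=\{u\mid J_I(u)\neq P\}$ and $\mathfrak pP=K_T(I)$, so $I$ is proper and determines the pair. If $I_1I_2\subseteq I$, then $K_T(I_1)K_T(I_2)\subseteq\mathfrak pP$. Both factors are $\Per(T)$-homogeneous, so one of them lies in $\mathfrak pP$. By \eqref{adj}, $I$ is prime.

Conversely, let $I$ be prime, and let $T=\{u\mid J_I(u)\neq P\}$. This set is nonempty, closed and invariant. For an open invariant set $O$, let $I(O)$ be the ideal generated by the $\one_U$ with $U\subseteq O$. The function $J_{I(O)}$ is $P$ on $O$ and $0$ elsewhere. Hence $I(O)I(O')=I(O\cap O')$, and $I(O)\subseteq I$ exactly when $O$ misses $T$. It follows that $T$ is a tail.

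Put $K=K_T(I)$. This is a proper ideal, and $I\subseteq\II(T,K)$. Let $f\in\II(T,K)$, and let $E\subseteq K$ be the finite set of its entries in columns belonging to $T$. The open invariant set $O=\{u\mid E\subseteq J_I(u)\}$ meets $T$. Let $J'$ equal $J_I$ on $O\cap T$ and $P$ elsewhere. Then $f\in\II(J')$, and $\II(J')I(O)\subseteq I$ by Proposition~\ref{J}. Since $I(O)\not\subseteq I$, we get $f\in I$. Thus $I=\II(T,K)$.

By Lemma~\ref{KT}, $K=\mathfrak pP$ for a proper ideal $\mathfrak p$ of $R[\Per(T)]$. If $\mathfrak{ab}\subseteq\mathfrak p$, then $\II(T,\mathfrak aP)\,\II(T,\mathfrak bP)\subseteq I$. One factor lies in $I$, and applying $K_T$ shows that $\mathfrak a$ or $\mathfrak b$ lies in $\mathfrak p$.
\end{proof}

\section{Kumjian--Pask algebras}\label{s:KP}

\subsection{Preliminaries on higher-rank graphs}

A \emph{$k$-graph} is a small category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We do not assume countability. Morphisms are called \emph{paths}, and $\Lambda^n=d^{-1}(n)$. The elements of $\Lambda^0$ are the vertices. We write $r,s$ for range and source, $v\Lambda w$ for the paths with range $v$ and source $w$, and $\lambda(m,n)$ for the segment of $\lambda$ between degrees $m$ and $n$. The standard basis of $\NN^k$ is $e_1,\dots,e_k$, and $[0,N]=\{n\in\NN^k\mid n\le N\}$.

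Let $\MCE(\lambda,\mu)$ be the set of paths of degree $d(\lambda)\vee d(\mu)$ in $\lambda\Lambda\cap\mu\Lambda$. We always assume that $\Lambda$ is \emph{finitely aligned}, meaning that these sets are finite. This holds for every $1$-graph.

\begin{definition}
A \emph{cell} is a set of paths $c=v\Lambda\setminus E\Lambda$, where $v$ is a vertex and $E\subseteq v\Lambda\setminus\{v\}$ is finite. We write $r(c)=v$. The cell is \emph{thin} if it contains no set $\lambda\Lambda$; in the usual terminology, this says that $E$ is exhaustive. The notation $\lambda c$ presupposes that $s(\lambda)=r(c)$.
\end{definition}

The \emph{Toeplitz algebra} $\TT_R(\Lambda)$ is generated over $R$ by elements $s_\lambda$ and $s_\lambda^*$ that commute with $R$. The relations say that the $s_v=s_v^*$ are orthogonal idempotents, that $s_\lambda s_\mu=s_{\lambda\mu}$ and $s_\mu^*s_\lambda^*=s_{\lambda\mu}^*$ for composable paths, and that
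\[
s_\lambda^*s_\mu=\sum_{\lambda\alpha=\mu\beta\in\MCE(\lambda,\mu)}s_\alpha s_\beta^* .
\]
Hence it is spanned by the $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$. For $c=v\Lambda\setminus E\Lambda$, put $q_c=\prod_{\lambda\in E}(s_v-s_\lambda s_\lambda^*)$, with $q_{v\Lambda}=s_v$. The \emph{Kumjian--Pask algebra} $\KP_R(\Lambda)$ is the quotient of $\TT_R(\Lambda)$ by the ideal generated by the $q_c$ with $c$ thin \cite[Definition 3.1]{CP}. For $k=1$, it is the Leavitt path algebra of the underlying graph with its arrows reversed.

\begin{example}\label{ex}
Our running example is the $2$-graph with vertices $v,w$ and the following edges. In degree $e_1$ there are loops $a_v,a_w$ and an edge $g\in v\Lambda w$. In degree $e_2$ there are loops $b_v,b_w$ and an edge $h\in v\Lambda w$. The factorisation rules are
\[
a_vb_v=b_va_v,\qquad a_wb_w=b_wa_w,\qquad gb_w=b_vg,\qquad ha_w=a_vh .
\]
A path through $g$ keeps the period $e_2$, while a path through $h$ keeps the period $e_1$.
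\end{example}

\subsection{The Steinberg algebra model}

We recall the path groupoid of \cite{FMY}. Its construction uses finite alignment but not countability. Let $W$ be the set of all paths $x$ of degree $d(x)\in(\NN\cup\{\infty\})^k$, so that $\Lambda\subseteq W$. For $n\le d(x)$, write $x=x(0,n)\,\sigma^nx$, and let $x(n)=r(\sigma^nx)$. Let $Z(\lambda)$ be the set of $x\in W$ beginning with $\lambda$. These sets and their complements generate a Hausdorff topology in which each $Z(\lambda)$ is compact.

For $c=v\Lambda\setminus E\Lambda$, put $Z(c)=Z(v)\setminus\bigcup_{\lambda\in E}Z(\lambda)$. The compact open sets $\lambda Z(c)$ containing $x$ form a neighbourhood base at $x$. This remains so if $\lambda$ is required to extend a given initial segment of $x$. Every $x$ is the limit of its initial segments, so $\Lambda$ is dense in $W$, and $\lambda Z(c)$ is the closure of $\lambda c$. Consequently, \emph{inclusions and disjointness between finite unions of sets $\lambda Z(c)$ can be tested on finite paths}. We use this without further comment.

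The Hausdorff ample groupoid $G_\Lambda$ is the union of the bisections
\[
Z(\mu,\nu)=\{(\mu z,\,d(\mu)-d(\nu),\,\nu z)\mid z\in Z(s(\mu))\},\qquad s(\mu)=s(\nu).
\]
Its unit space is $W$, and $(x,n,y)$ has range $x$ and source $y$. Section~\ref{s:mult} applies with $\delta(x,n,y)=n$, and $\Per(x)=\{m-n\mid\sigma^mx=\sigma^nx\}$.

The map $s_\mu s_\nu^*\mapsto\one_{Z(\mu,\nu)}$ is an isomorphism $\TT_R(\Lambda)\to A_R(G_\Lambda)$. Indeed, these functions satisfy the relations. The map is onto because every bisection is a finite disjoint union of sets $Z(\mu,\nu)U$, and each $\one_U$ lies in the ring generated by the $\one_{Z(\lambda)}$. For injectivity, take a nontrivial linear combination of the $\one_{Z(\mu,\nu)}$, and a pair occurring in it with $d(\nu)$ minimal. The value at $(\mu,d(\mu)-d(\nu),\nu)$ is the coefficient of that pair, so it is nonzero. We identify the two algebras from now on. Then $q_c=\one_{Z(c)}$, which depends only on the set $c$.

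\subsection{Evaluating a polynomial along a path}

For $n\in[0,d(\lambda)]$, let $\lambda[n]=\lambda(d(\lambda)-n,d(\lambda))$ be the final segment of $\lambda$ of degree $n$. A \emph{triple} $(p,\lambda,c)$ consists of a path $\lambda$, a cell $c$ with $r(c)=s(\lambda)$, and an element $p\in P$ supported in $[0,d(\lambda)]$. We put
\[
p(\lambda)=\sum_np_ns_{\lambda[n]} .
\]
This replaces the polynomials in a cycle used in rank one. We will need two formulas:
\begin{gather}
p(\lambda)s_\alpha=(t^{d(\alpha)}p)(\lambda\alpha)\qquad\text{if }r(\alpha)=s(\lambda),\label{shift}\\
(p(\lambda)q_c)[y,z]=p|_{\{n\,\mid\,\lambda[n]z=y\}}\qquad\text{if }z\in Z(c).\label{entries}
\end{gather}
The columns of $p(\lambda)q_c$ outside $Z(c)$ are zero.

\begin{lemma}\label{align}
Let $x\in W$ and $0\neq\alpha\in R[\Per(x)]$. There are a factorisation $x=\lambda z$ and an element $p=t^m\alpha$, supported in $[0,d(\lambda)]$, such that $\lambda[j]z$ is the same for all $j\in\supp p$.
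\end{lemma}

\begin{proof}
For $n\in\supp\alpha$, write $n=b_n-a_n$ with $\sigma^{a_n}x=\sigma^{b_n}x$. Let $b=\bigvee_nb_n\le d(x)$. Then $b-n=a_n+(b-b_n)\in\NN^k$, and $\sigma^{b-n}x$ is defined and equal to $\sigma^bx$. Put $N=\bigvee_n(b-n)$, $\lambda=x(0,N)$, $z=\sigma^Nx$ and $p=t^{N-b}\alpha$. Each $j\in\supp p$ has the form $N-(b-n)$, so $j\in[0,N]$ and $\lambda[j]z=\sigma^{b-n}x=\sigma^bx$.
\end{proof}

\section{Ideals of Kumjian--Pask algebras}\label{s:ideals}

\subsection{Labellings}

The definitions in this subsection involve only finite paths and ideals of $P$.

\begin{definition}
A \emph{labelling} is a function $F$ from the set of cells to $\LL(P)$ such that $F(c)\subseteq F(c')$ whenever $\lambda c'\subseteq c$ for some $\lambda$. Its \emph{saturation} is
\[
\overline F(c)=\{p\in P\mid c\subseteq\lambda_1c_1\cup\dots\cup\lambda_nc_n\text{ for some }\lambda_j,c_j\text{ with }p\in F(c_j)\text{ for all }j\}.
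\]
We call $F$ \emph{saturated} if $\overline F=F$. Labellings are ordered pointwise.
\end{definition}

\begin{definition}\label{admissible}
Let $F$ be a saturated labelling. A triple $(p,\lambda,c)$ \emph{splits} in $F$ if $p|_C\in F(c')$ whenever $\alpha c'\subseteq c$, $C\subseteq\supp p$, and
\begin{equation}\label{apart}
\lambda[m]\alpha c'\cap\lambda[n]\alpha c'=\varnothing\qquad\text{for all }m\in C,\ n\in\supp p\setminus C .
\end{equation}
Let $F^\flat(c)$ be the ideal generated by those $p$ for which some triple $(p,\lambda,c)$ splits in $F$. We call $F$ \emph{admissible} if $F=\overline{F^\flat}$.
\end{definition}

In words, a triple splits if every group of terms that the graph can separate from the others belongs to the label at the place where it is separated. A labelling is admissible if it is locally generated by such polynomials.

For a labelling $F$, and for an invariant continuous function $J:W\to\LL(P)$, define
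\[
J^F(x)=\bigcup\{F(c)\mid x\in\lambda Z(c)\text{ for some }\lambda\},\qquad F^J(c)=\bigcap_{x\in Z(c)}J(x).
\]

\begin{lemma}\label{FJ}
The union defining $J^F(x)$ is directed, the function $J^F$ is invariant and continuous, and $F^{J^F}=\overline F$. The maps $F\mapsto J^F$ and $J\mapsto F^J$ are mutually inverse order isomorphisms between saturated labellings and invariant continuous functions.
\end{lemma}

\begin{proof}
Suppose that $x\in\lambda_iZ(c_i)$ for $i=1,2$. Choose a neighbourhood $\lambda Z(c)$ of $x$ inside both sets, with $\lambda=\lambda_1\alpha_1=\lambda_2\alpha_2$. Then $\alpha_ic\subseteq c_i$, so $F(c_i)\subseteq F(c)$. Thus the union is directed, and it is unchanged if $\lambda$ must extend a given initial segment of $x$. This gives $J^F(\mu z)=J^F(z)$, which is invariance. Continuity is clear.

An element $p$ lies in $F^{J^F}(c)$ exactly when $Z(c)$ is covered by sets $\lambda Z(c')$ with $p\in F(c')$. By compactness, this says that $p\in\overline F(c)$. Finally, $F^J$ is a labelling because $J$ is invariant, and $J^{F^J}=J$ because $J$ is also continuous. In particular $F^J$ is saturated.
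\end{proof}

\begin{lemma}\label{split}
Let $F$ be saturated. A triple $(p,\lambda,c)$ splits in $F$ if and only if $p(\lambda)q_c\in\II(J^F)$. Moreover, $F^\flat$ is a labelling and $F^\flat\le F$.
\end{lemma}

\begin{proof}
By \eqref{entries}, membership in $\II(J^F)$ means that $p|_C\in J^F(z)$ for every $z\in Z(c)$ and every fibre $C$ of the map $n\mapsto\lambda[n]z$ on $\supp p$.

Suppose that the triple splits, and take such $z$ and $C$. The maps $y\mapsto\lambda[n]y$ are continuous and $W$ is Hausdorff. So $z$ has a neighbourhood $\alpha Z(c')\subseteq Z(c)$ satisfying \eqref{apart}, and $p|_C\in F(c')\subseteq J^F(z)$.

Conversely, suppose that $p(\lambda)q_c\in\II(J^F)$, and take $\alpha,c',C$ as in Definition~\ref{admissible}. For each $z\in\alpha Z(c')$, the set $C$ is a union of fibres, so $p|_C\in J^F(z)$. By Lemma~\ref{FJ}, $p|_C\in F(c')$.

If $\alpha c'\subseteq c$, then \eqref{shift} gives $p(\lambda)q_c\,s_\alpha q_{c'}=(t^{d(\alpha)}p)(\lambda\alpha)q_{c'}$. Hence $F^\flat(c)\subseteq F^\flat(c')$. Taking $\alpha=r(c)$, $c'=c$ and $C=\supp p$ in the definition of splitting shows that $F^\flat\le F$.
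\end{proof}

\subsection{The ideal correspondence}

For an ideal $I$ of $\TT_R(\Lambda)$, let $F_I=F^{J_I}$. We can now state the main result, which includes a description of $F_I$ that does not mention the groupoid.

\begin{theorem}\label{main}
Let $\Lambda$ be a finitely aligned $k$-graph and $R$ a unital ring. The map $I\mapsto F_I$ is an order isomorphism from $\LL(\TT_R(\Lambda))$ onto the set of admissible labellings. It has the following properties.
\begin{enumerate}[\rm(1)]
\item $F_I$ is the saturation of the labelling
\[
c\longmapsto\big\langle p\in P\mid (p,\lambda,c)\text{ is a triple with }p(\lambda)q_c\in I\text{ for some }\lambda\big\rangle .
\]
\item The inverse map sends $F$ to the ideal generated by the elements $p(\lambda)q_c$ for which $(p,\lambda,c)$ splits in $F$.
\item It induces a lattice isomorphism from $\LL(\KP_R(\Lambda))$ onto the set of admissible labellings that take the value $P$ on every thin cell.
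\end{enumerate}
\end{theorem}

By Proposition~\ref{J} and Lemma~\ref{FJ}, $F_I$ is saturated, and $I\subseteq I'$ if and only if $F_I\le F_{I'}$. The next two lemmas identify the image.

\begin{lemma}\label{necessary}
A triple $(p,\lambda,c)$ splits in $F_I$ if and only if $p(\lambda)q_c\in I$. The labelling $F_I$ is admissible.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{split} and $I=\II(J_I)$. For the second, Lemma~\ref{FJ} reduces us to showing that $I_x\subseteq J^{F_I^\flat}(x)$ for each $x\in W$.

Let $0\neq\alpha\in I_x$, and take $\lambda$, $z$ and $p=t^m\alpha$ from Lemma~\ref{align}. The only nonzero entry in column $z$ of $p(\lambda)$ is $p$, which lies in $J_I(x)=J_I(z)$. By Proposition~\ref{J}(3), $p(\lambda)\one_U\in I$ for some neighbourhood $U=\beta Z(c)$ of $z$. Multiplying on the right by $s_\beta$ and using \eqref{shift}, we obtain
\[
(t^{d(\beta)}p)(\lambda\beta)\,q_c\in I .
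\]
So $t^{d(\beta)}p\in F_I^\flat(c)$, and hence $\alpha\in F_I^\flat(c)$. Since $x\in\lambda\beta Z(c)$, this proves the claim.
\end{proof}

\begin{lemma}\label{sufficient}
Let $F$ be admissible, and let $I$ be the ideal described in Theorem~\ref{main}(2). Then $F_I=F$.
\end{lemma}

\begin{proof}
Lemma~\ref{split} gives $I\subseteq\II(J^F)$. Thus $J_I\subseteq J^F$ pointwise, and $F_I\le F$. By Lemma~\ref{necessary}, every triple that splits in $F$ also splits in $F_I$. Therefore $F^\flat\le F_I^\flat$, and taking saturations gives $F\le F_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two lemmas give the isomorphism and parts (1) and (2). For $a\in R$, Proposition~\ref{J}(2) gives
\begin{equation}\label{scalar}
aq_c\in I\iff a\in F_I(c).
\end{equation}
Part (3) is the case $a=1$.
\end{proof}

For an ideal $I$ of $\KP_R(\Lambda)$, we write $F_I$ and $J_I$ for the functions attached to its preimage in $\TT_R(\Lambda)$.

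\subsection{Special cases of the ideal correspondence}

Suppose first that $k=1$ and $R$ is commutative. The pair $(f,g)$ attached to $I$ in \cite[Theorem 6.23]{RvdH} can be read from $F_I$. By \eqref{scalar}, $f(H,S)$ is the intersection of $R$ with the ideals $F_I(c)$, taken over the cells for which $q_c$ is a vertex in $H$ or an element $w^H$ with $w\in S$. For a cycle of length $\ell$ based at $v$, the value of $g$ is $\{p\in R[x,x^{-1}]\mid p(t^\ell)\in F_I(v\Lambda)\}$.

Now let $k$ and $R$ be arbitrary, and suppose that $\Lambda$ is \emph{row-finite without sources}: every $v\Lambda^n$ is finite and nonempty. Then it is enough to label vertices.

\begin{theorem}\label{rowfinite}
If $\Lambda$ is row-finite without sources, then $I\mapsto(v\mapsto F_I(v\Lambda))$ is a lattice isomorphism from $\LL(\KP_R(\Lambda))$ onto the set of functions $F:\Lambda^0\to\LL(P)$ satisfying the following conditions.
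\begin{enumerate}
\item[\rm(V1)] $F(v)=\bigcap_{e\in v\Lambda^{e_i}}F(s(e))$ for all $v$ and $i$.
\item[\rm(V2)] For each $v$ and $p\in F(v)$, there is an upper bound $b\in\NN^k$ for $\supp p$ with this property: if $M\in\NN^k$, $\tau\in\Lambda^M$, and $\mu\in v\Lambda$ satisfies $d(\mu)\ge b-n+M$ for all $n\in\supp p$, then
\[
\sum_{n\,:\,\mu(b-n,\,b-n+M)=\tau}p_nt^n\ \in\ F(s(\mu)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda^\infty$ be the set of paths of degree $(\infty,\dots,\infty)$. If $x\in\Lambda^\infty\cap Z(c)$, then $\lambda\Lambda\subseteq c$ for a long initial segment $\lambda$ of $x$, so $c$ is not thin. If $d(x)_i<\infty$, then a shift of $x$ lies in $Z(c)$ for a thin cell $c=w\Lambda\setminus w\Lambda^{e_i}\Lambda$. Hence $\Lambda^\infty$ is closed, and $F^J$ takes the value $P$ on all thin cells exactly when $J=P$ outside $\Lambda^\infty$. Such functions $J$ correspond to the invariant continuous functions on $\Lambda^\infty$.

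The compact sets $\lambda\Lambda^\infty$ form a basis for $\Lambda^\infty$. Also, (V1) iterates to $F(v)=\bigcap_{\lambda\in v\Lambda^n}F(s(\lambda))$ for all $n$. So, by compactness as in Lemma~\ref{FJ}, these functions $J$ correspond to the functions $F$ satisfying (V1), through
\[
J(x)=\bigcup_nF(x(n)),\qquad F(v)=\bigcap_{x\in v\Lambda^\infty}J(x).
\]
It remains to show that $F^J$ is admissible if and only if (V2) holds.

For $x\in\Lambda^\infty$, the \emph{$b$-pieces of $p$ at $x$} are the elements $p|_C$, where $C$ is a fibre of the map $n\mapsto\sigma^{b-n}x$ on $\supp p$. The property of $b$ in (V2) is equivalent to:
\begin{equation}\label{pieces}
\text{for all $x\in v\Lambda^\infty$, the $b$-pieces of $p$ at $x$ lie in $J(x)$.}
\end{equation}
Indeed, each sum in (V2) is a sum of $b$-pieces at every $x\in\mu\Lambda^\infty$. In the other direction, each $b$-piece at $x$ is one of these sums when $M$ is large and $\mu$ is a long initial segment of $x$.

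Choose $N\in\NN^k$ with $N\ge b-n$ for all $n\in\supp p$, and write $x=\lambda z$ with $d(\lambda)=N$. By \eqref{entries}, the nonzero entries in column $z$ of $(t^{N-b}p)(\lambda)$ are the $b$-pieces of $p$ at $x$, multiplied by $t^{N-b}$.

Suppose that (V2) holds, and let $p\in F(v)$. By \eqref{pieces} and Lemma~\ref{split}, the triple $(t^{N-b}p,\lambda,s(\lambda)\Lambda)$ splits in $F^J$ for every $\lambda\in v\Lambda^N$. The triple $(1,r(c),c)$ splits for every thin cell $c$. Hence the function associated with $(F^J)^\flat$ is $J$, both on and off $\Lambda^\infty$, and $F^J$ is admissible.

Conversely, suppose that $J=J_I$, and let $p\in F(v)$ and $x\in v\Lambda^\infty$. For large $b$, the $b$-pieces of $p$ at $x$ are its nonzero $\Per(x)$-components, so they lie in $J(x)$. Apply Proposition~\ref{J}(3) to $(t^{N-b}p)(\lambda)$. It shows that the $b$-pieces at $y$ lie in $J(y)$ for all $y\in\Lambda^\infty$ near $x$. Increasing $b$ only merges pieces. So, by compactness of $v\Lambda^\infty$, a single $b$ satisfies \eqref{pieces}.
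\end{proof}

When there are finitely many vertices, (V2) reduces to finitely many inclusions of ideals.

\begin{definition}
A subgroup $S\le\ZZ^k$ is a \emph{period bound} for vertices $(v,w)$ if, for every $N\in\NN^k$, there are $M\in\NN^k$ and $\mu\in v\Lambda^{N+M}w$ such that
\[
m,n\in[0,N]\ \text{ and }\ \mu(m,m+M)=\mu(n,n+M)\quad\Longrightarrow\quad m-n\in S .
\]
Let $\MM(v,w)$ be the set of minimal period bounds for $(v,w)$. It may be empty.
\end{definition}

\begin{theorem}\label{finite}
Let $\Lambda$ be row-finite without sources, with $\Lambda^0$ finite. Each $\MM(v,w)$ is finite, and $\LL(\KP_R(\Lambda))$ is isomorphic to the lattice of functions $F:\Lambda^0\to\LL(P)$ satisfying {\rm(V1)} and
\begin{enumerate}
\item[\rm(V2$'$)] $F(v)\subseteq F(w)^S$ for all $v,w\in\Lambda^0$ and $S\in\MM(v,w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The subgroups of $\ZZ^k$ form a compact subspace of $\{0,1\}^{\ZZ^k}$. For fixed $N$, the condition on $S$ in the definition depends only on its intersection with the finite set $[0,N]-[0,N]$. So the period bounds for $(v,w)$ form a closed set, and the intersection of a chain of them is again one. By Zorn's lemma, each contains a minimal one. Every subgroup $S_0$ is finitely generated, so $\{S\mid S\supseteq S_0\}$ is open. Compactness now shows that $\MM(v,w)$ is finite.

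Assume (V1). If (V2) holds, take $p\in F(v)$, a corresponding $b$, and a period bound $S$ for $(v,w)$. Choose $N\ge b-n$ for all $n\in\supp p$, and take $M$ and $\mu$ from the definition. As $\tau$ varies, the sums in (V2) lie in $F(w)$ and add up to $p$, and each is supported in one coset of $S$. Hence $p\in F(w)^S$.

Now assume (V2$'$), and suppose that (V2) fails for some $p\in F(v)$. Put $b_j=(j,\dots,j)$. By \eqref{pieces}, for all large $j$ there is $x_j\in v\Lambda^\infty$ such that some $b_j$-piece of $p$ at $x_j$ is not in $J(x_j)$. Define $m\sim_jn$ on $\NN^k$ to mean $\sigma^mx_j=\sigma^nx_j$. After passing to a subsequence, we may assume two things:
\begin{itemize}
\item the relations $\sim_j$ converge pointwise to an equivalence relation $\sim$;
\item there is a vertex $w$ such that, for every $j$, we have $x_j(l)=w$ for a cofinal set of $l\in\NN^k$.
\end{itemize}
The second gives $J(x_j)=F(w)$. Since $m\sim n$ implies $m+l\sim n+l$ for all $l\in\NN^k$, the set $S=\{m-n\mid m\sim n\}$ is a subgroup.

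We claim that $S$ is a period bound for $(v,w)$. Given $N$, choose $j$ such that $\sim_j$ and $\sim$ agree on $[0,N]$. Choose $M$ with $x_j(N+M)=w$, so large that distinct paths $\sigma^mx_j$, for $m\in[0,N]$, have distinct initial segments of degree $M$. Then $\mu=x_j(0,N+M)$ has the required property.

Thus $S$ contains some $S_0\in\MM(v,w)$, and $p\in F(w)^{S_0}\subseteq F(w)^S$. By the definition of $S$, there is $b$ such that $b-m\sim b-n$ for all $m,n\in\supp p$ with $m-n\in S$. For large $j$, these finitely many relations hold for $\sim_j$, and also $b_j\ge b$. So every $b_j$-piece of $p$ at $x_j$ is a sum of $S$-components of $p$. It therefore lies in $F(w)=J(x_j)$, which is a contradiction.
\end{proof}

\begin{example}
Return to Example~\ref{ex}. Clearly $\MM(v,v)=\MM(w,w)=\{\ZZ^2\}$ and $\MM(w,v)=\varnothing$. Every path in $v\Lambda w$ has the form $a_v^i\,g\,a_w^jb_w^l$ or $b_v^i\,h\,b_w^ja_w^l$. For a path of the first form, the segment $\mu(n,n+M)$ does not depend on $n_2$. If $i=N_1$ and $M_1>N_1$, this segment determines $n_1$ for $n\in[0,N]$. The second form is symmetric, so $\MM(v,w)=\{\ZZ e_1,\ZZ e_2\}$. Thus the ideals of $\KP_R(\Lambda)$ are the pairs of ideals of $P$ with
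\[
F(v)\subseteq F(w)^{\ZZ e_1}\cap F(w)^{\ZZ e_2}.
\]
For instance, if $F(w)=\langle t_1-1,t_2-1\rangle$, then $F(v)$ may be any ideal contained in $\langle(t_1-1)(t_2-1)\rangle$. In particular, a pair of vertices can need more than one subgroup.
\end{example}

\subsection{Products and graded ideals}

Because all labels are ideals of one ring, the formulas below need no counterpart of the correction terms at cycles in \cite{RvdH}.

\begin{proposition}
For ideals $I,I'$ of $\TT_R(\Lambda)$ or of $\KP_R(\Lambda)$,
\[
F_{I\cap I'}=F_I\cap F_{I'},\qquad F_{I+I'}=\overline{F_I+F_{I'}},\qquad F_{II'}=\overline{F_IF_{I'}} .
\]
Moreover, $I$ is $\ZZ^k$-graded if and only if every $F_I(c)$ is a graded ideal of $P$.
\end{proposition}

\begin{proof}
The union defining $J^F$ is directed, so $F\mapsto J^F$ preserves pointwise sums and products. The formulas for $\TT_R(\Lambda)$ now follow from Proposition~\ref{J}(5) and Lemma~\ref{FJ}. The kernel of $\TT_R(\Lambda)\to\KP_R(\Lambda)$ is generated by idempotents, so it lies in the product of any two ideals containing it. Hence the formulas pass to the quotient.

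The entries of the homogeneous components of $f$ are the monomial terms of the entries of $f$. By Proposition~\ref{J}(2), $I$ is graded exactly when all $J_I(x)$ are. Gradedness is preserved by intersections and directed unions, so this is equivalent to all $F_I(c)$ being graded.
\end{proof}

\subsection{Prime ideals}

Let $\partial\Lambda$ be the set of paths $x\in W$ such that no shift of $x$ lies in $Z(c)$ for a thin cell $c$. This is the usual boundary path space. The ideal $\II(T,\mathfrak pP)$ contains $q_c$ exactly when $T$ misses $Z(c)$, so Theorem~\ref{primes} gives the following.

\begin{corollary}
For every finitely aligned $k$-graph and every unital ring $R$, the prime ideals of $\KP_R(\Lambda)$ correspond bijectively to the pairs $(T,\mathfrak p)$, where $T\subseteq\partial\Lambda$ is a tail and $\mathfrak p$ is a prime ideal of $R[\Per(T)]$.
\end{corollary}

Let us spell this out for $k=1$. If $\mu\neq\nu$, the equation $\mu z=\nu z$ has at most one solution $z$. So $\Per(T)\neq0$ exactly when $T$ has an isolated point $x$ with $\Per(x)\ne0$. In that case the orbit of $x$ meets every nonempty $O_n$, and $\Per(T)=\Per(x)$. The primes of a Leavitt path algebra over such a tail are therefore indexed by the primes of a Laurent polynomial ring in one variable over $R$. Over any other tail they are indexed by the primes of $R$. This supplies the necessary and sufficient condition sought in \cite[\S6.5]{RvdH}, and extends the classification over fields in \cite{Ran}.

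\subsection{Primitive ideals}

We do not classify the primitive ideals, but we show that they behave less simply than the primes. For an $RG_u^u$-module $M$, the induced module is $\Ind_uM=R[\src^{-1}(u)]\otimes_{RG_u^u}M$. Exel's Effros--Hahn conjecture, as stated in \cite{StEH}, says that every primitive ideal of $A_R(G)$ is the annihilator of $\Ind_uM$ for some unit $u$ and some simple module $M$. It is known when $R$ is Artinian and the isotropy groups are finite \cite{StEH}, and for ultragraph Leavitt path algebras over fields \cite{DGN}.

Let $G_2$ be the groupoid of infinite paths in the graph with one vertex and two loops $a,b$. Then $A_R(G_2)$ is the Leavitt algebra $L_R(1,2)$, and each isotropy group is trivial or infinite cyclic. Nguyen \cite{Ng} showed that $L_D(1,2)$ is primitive when $D$ is a Goldman domain, using a module induced from a simple isotropy module. The next result reaches domains for which no such module is faithful. Its method, that of finding a proper left ideal comaximal with every nonzero ideal, follows Formanek \cite{For}.

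\begin{proposition}\label{primitive}
If $D$ is a countable commutative domain, then $L=L_D(1,2)$ is primitive.
\end{proposition}

\begin{proof}
The paths $a^Nba^N$ show that $0$ is a period bound. By Theorem~\ref{finite} and \eqref{scalar}, every nonzero ideal of $L$ contains a nonzero scalar.

List the nonzero elements of $D$ as $d_1,d_2,\dots$, allowing repetitions, and put $\mu_n=a^nb$ for $n\ge1$. The algebra $L$ acts on the set of all functions $\xi$ from $\{a,b\}^\NN$ to the fraction field of $D$. Here $(s_\mu^*\xi)(x)=\xi(\mu x)$, while $s_\mu\xi$ takes the value $\xi(x)$ at $\mu x$ and vanishes on words not beginning with $\mu$. Define
\[
\xi(\mu_{n_1}\cdots\mu_{n_j}b^\infty)=(d_{n_1}\cdots d_{n_j})^{-1}\qquad(j\ge0),
\]
and let $\xi$ vanish on all other words. This is well defined because such factorisations are unique. We have $\xi\neq0$ and $\xi=d_ns_{\mu_n}^*\xi$ for all $n$. So the elements $1-d_ns_{\mu_n}^*$ lie in a common maximal left ideal $\mathfrak m$. No $d_n$ annihilates the simple module $L/\mathfrak m$, and hence that module is faithful.
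\end{proof}

\begin{theorem}
Exel's conjecture fails for $G_2$ over $\ZZ$. For every field $K$, it fails over $K$ for some second countable Hausdorff ample groupoid. If $K$ is countable, it fails for $G_2\times\ZZ$, which is the infinite-path groupoid of a finite $2$-graph.
\end{theorem}

\begin{proof}
A simple module over $\ZZ$ or $\ZZ[t^{\pm1}]$ is killed by a prime number, and so is the module induced from it. But the zero ideal of $L_\ZZ(1,2)$ is primitive by Proposition~\ref{primitive}.

Let $H$ be a countable discrete group and put $L=L_K(1,2)$, so that $A_K(G_2\times H)=L\otimes KH$. Each isotropy group algebra is $KH$ or $KH[t^{\pm1}]$. As a $KH$-module, $\Ind_uM$ is a direct sum of copies of $M$. Thus, for $y\in KH$,
\begin{equation}\label{kills}
(1\otimes y)\Ind_uM=0\iff yM=0 .
\end{equation}

Suppose that $K$ is countable, and take $H=\ZZ$. Then $L\otimes KH=L_{KH}(1,2)$ is primitive by Proposition~\ref{primitive}. By the Nullstellensatz, a simple isotropy module is finite-dimensional, so it is killed by a nonzero element of $KH$. By \eqref{kills}, the module induced from it is not faithful.

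Suppose that $K$ is uncountable. By Golod's theorem \cite{Gol}, there is a nil $K$-algebra $N$ that is not nilpotent and has finitely many generators $x_1,\dots,x_n$. Let $B=K\oplus N$, and let $H$ be the free group on $h_1,\dots,h_n$. The assignment $h_i\mapsto1+x_i$ defines a surjection $KH\to B$. Choose distinct words $\nu_1,\dots,\nu_n$ in $a,b$ of the same length $\ell\geq1$, and put
\[
z=\sum_is_{\nu_i}^*\otimes x_i\in L\otimes B .
\]
The products of $j$ of the elements $s_{\nu_i}^*$ are linearly independent, and $N^j\neq0$. Hence $z^j\neq0$ for all $j$. Also, $z$ is homogeneous of degree $-\ell$ for the grading coming from $L$. If $y(1-z)=1$, then comparing homogeneous components from the top degree downwards gives $y_{-j\ell}=z^j$ for all $j\ge0$, which is impossible. So $1-z$ lies in a maximal left ideal. The corresponding simple $L\otimes B$-module is not killed by $z$, and hence not by $1\otimes N$. Let $Q$ be its annihilator in $L\otimes KH$.

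Suppose that $Q$ is the annihilator of $\Ind_uM$ with $M$ simple. By \eqref{kills}, $M$ is a simple module over $B$ or $B[t^{\pm1}]$, and $NM\neq0$. In the second case, $t$ acts on $M$ as an endomorphism that is algebraic over $K$. Otherwise the countable-dimensional space $M$ would be a vector space over $K(t)$, which has uncountable dimension over $K$. So in both cases $M$ is finitely generated over $B$. Since $N$ is nil, Nakayama's lemma gives $NM\neq M$. But $NM$ is a submodule of the simple module $M$, so $NM=0$, a contradiction.
\end{proof}

The last example has non-amenable isotropy. We leave open whether the conjecture holds for second countable amenable groupoids over uncountable fields.

\begin{thebibliography}{99}

\bibitem{APCHR} G. Aranda Pino, J. Clark, A. an Huef and I. Raeburn, \emph{Kumjian--Pask algebras of higher-rank graphs}, Trans. Amer. Math. Soc. 365 (2013), 3613--3641.

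\bibitem{BCS} K. A. Brix, T. M. Carlsen and A. Sims, \emph{Ideal structure of $C^*$-algebras of commuting local homeomorphisms}, preprint, 2023.

\bibitem{CKSS} T. M. Carlsen, S. Kang, J. Shotwell and A. Sims, \emph{The primitive ideals of the Cuntz--Krieger algebra of a row-finite higher-rank graph with no sources}, arXiv:1305.6388.

\bibitem{CN} J. Christensen and S. Neshveyev, \emph{The primitive spectrum of $C^*$-algebras of \'etale groupoids with abelian isotropy}, arXiv:2405.02025.

\bibitem{CN26} J. Christensen and S. Neshveyev, \emph{The ideal structure of Exel--Pardo algebras and their higher rank analogues}, arXiv:2605.23728.

\bibitem{CEHS} L. O. Clark, C. Edie-Michell, A. an Huef and A. Sims, \emph{Ideals of Steinberg algebras of strongly effective groupoids, with applications to Leavitt path algebras}, arXiv:1601.07238.

\bibitem{CP} L. O. Clark and Y. E. P. Pangalela, \emph{Kumjian--Pask algebras of finitely aligned higher-rank graphs}, arXiv:1512.06547.

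\bibitem{Dem} P. Demeneghi, \emph{The ideal structure of Steinberg algebras}, arXiv:1710.09723.

\bibitem{DE} M. Dokuchaev and R. Exel, \emph{The ideal structure of algebraic partial crossed products}, Proc. London Math. Soc. 115 (2017), 91--134.

\bibitem{DGN} T. T. H. Duyen, D. Gon\c{c}alves and T. G. Nam, \emph{On the ideals of ultragraph Leavitt path algebras}, arXiv:2109.10440.

\bibitem{FMY} C. Farthing, P. S. Muhly and T. Yeend, \emph{Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach}, Semigroup Forum 71 (2005), 159--187.

\bibitem{For} E. Formanek, \emph{Group rings of free products are primitive}, J. Algebra 26 (1973), 508--511.

\bibitem{Gol} E. S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 273--276.

\bibitem{Ng} B. V. Nguyen, \emph{Locally closed prime ideals and isotropy induction in Kumjian--Pask algebras over commutative rings}, arXiv:2609.20230.

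\bibitem{Ran} K. M. Rangaswamy, \emph{The theory of prime ideals of Leavitt path algebras over arbitrary graphs}, arXiv:1106.4766.

\bibitem{RvdH} S. W. Rigby and T. van den Hove, \emph{A classification of ideals in Steinberg and Leavitt path algebras over arbitrary rings}, arXiv:2103.02712.

\bibitem{St} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. 223 (2010), 689--727.

\bibitem{StEH} B. Steinberg, \emph{Ideals of \'etale groupoid algebras and Exel's Effros--Hahn conjecture}, arXiv:1810.10580.

\end{thebibliography}

\end{document}
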